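\documentclass[twocolumn,aps,prd,nofootinbib,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Sharp Bounds on the Shadow of Rotating Black Holes with a Generalized Compton Wavelength at Any Distance and Inclination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shadow of a rotating black hole with generalized Compton effect (BHGCE), extending the static finite-distance result of Pantig, \"Ovg\"un and Lambiase (arXiv:2504.18226). The geometry is of Kerr--Newman form, with mass $m$, spin $a$ and a charge term $\varepsilon m^2$ of either sign. For every subextremal black hole and every static observer outside the ergoregion, we prove that the solid angle of the shadow strictly increases from the axis to the equator when $a\neq0$, and strictly decreases with the spin, with $\varepsilon$ and with the distance. No expansion in any parameter is made. The proof rests on an exact description of the shadow as an intersection of spherical caps whose radii involve the spin and the inclination $\theta_o$ only through $a\cos\theta_o$. It follows that the solid angle lies between the explicit on-axis values for the spins $a$ and $a\cos\theta_o$. For an equatorial observer outside the photon sphere of the static black hole, the largest angular diameter equals the static one at every spin. We obtain optimal bounds on the shadow size and the photon escape probability, and the exact range of $\varepsilon$ compatible with a measured shadow size when spin and inclination are unknown. All results apply also to Kerr, Kerr--Newman and tidally charged black holes.
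\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Many approaches to quantum gravity predict a minimal length, often expressed through a generalized uncertainty principle \cite{Scardigli1999}, and this length can be encoded in a deformation of the Schwarzschild metric \cite{ScardigliCasadio}. Fiscaletti obtained such a deformation from a generalized Compton wavelength (GCW) \cite{Fiscaletti}. Pantig, \"Ovg\"un and Lambiase \cite{POL} derived the exact shadow radius of the resulting black hole for a static observer at finite distance, and used Event Horizon Telescope (EHT) data to constrain its deformation parameter $\varepsilon$. Their black hole does not rotate, and they proposed the rotating case as a further problem.

With rotation, the size of the shadow depends on the spin, the inclination, the deformation and the distance together. The boundary curve has long been known in parametric form. Synge treated the Schwarzschild case \cite{Synge} and Bardeen the Kerr case \cite{Bardeen}; see Ref.~\cite{PerlickTsupko} for a review. Grenzebach, Perlick and L\"ammerzahl gave the curve at finite distance in the Carter frame, and found that the vertical diameter seen from the equator is independent of the spin for far observers \cite{GPL}. Chang and Zhu considered static observers on the axis and on the equator, and their plots indicate that the Schwarzschild shadow is the largest \cite{ChangZhu}. Escape cones, which are the complements of shadows, have been classified in Kerr spacetime \cite{OgasawaraIgata} and computed perturbatively \cite{BainesVisser}. Wong and Mummery recently organized the screen of a distant observer by a family of conics labeled by the radius of closest approach \cite{WongMummery}.

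General inequalities have been harder to obtain. Bounds on the shadow size were proved for static spherical black holes under energy conditions \cite{YangLu}. Feng and L\"u proposed that rotation makes the shadow smaller, and checked this for distant observers by expansions and numerical plots, mainly on the axis and on the equator \cite{FengLu}. Kocherlakota et al.\ evaluated the spin dependence of the shadow area numerically \cite{Kocherlakota}. The trend is not automatic, since the shadow area of a rotating Ho\v{r}ava black hole can grow with the spin \cite{Zhou}. We know of no published proof that the shadow grows with the inclination, even for Kerr seen from infinity, and of no sharp bound on its solid angle at finite distance.

The present work supplies both. We show that the solid angle $\Omega$ of the shadow seen by a static observer at $(r_o,\theta_o)$ satisfies, at fixed mass,
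\begin{equation} \label{main}
\frac{\partial\Omega}{\partial (a^2)}<0,\quad
\frac{\partial\Omega}{\partial\theta_o}>0,\quad
\frac{\partial\Omega}{\partial\varepsilon}<0,\quad
\frac{\partial\Omega}{\partial r_o}<0,
\end{equation}
where the second inequality is for $a\ne0$ and $0<\theta_o<\pi/2$. This holds for all subextremal parameters and at every point outside the ergoregion, including points inside the photon region. The static formula of Ref.~\cite{POL} then becomes the upper end of an optimal two-sided bound.

Section~\ref{sec2} recalls the geometry. In Section~\ref{sec3}, we describe the shadow as an intersection of spherical caps and find its exact diameter. Section~\ref{sec4} proves Eq.~\eqref{main}. Section~\ref{sec5} derives the sharp bounds, and Section~\ref{sec6} applies them to Sgr A* and M87*. We use geometrized units and the signature $(-,+,+,+)$.

\section{Brief Review of the GCW Geometry and Its Rotating Extension} \label{sec2}

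The static BHGCE has the lapse function \cite{Fiscaletti,POL}
\begin{equation}
F(r)=1-\frac{2M\Sigma}{r}+\frac{\varepsilon M^2\Sigma^2}{r^2},\quad
\Sigma=\frac{4\sqrt{1-\varepsilon}}{(1+\sqrt{1-\varepsilon})^2},
\end{equation}
and we take $\varepsilon<1$. The mass measured by distant orbits is the ADM mass $m=M\Sigma$. In terms of $m$ and $q=\varepsilon m^2$, this is the Reissner--Nordstr\"om lapse with $Q^2$ replaced by $q$, which may be negative.

The Newman--Janis construction \cite{Newman} then gives
\begin{align} \label{metric}
ds^2={}&-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2\nonumber\\
&+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\end{align}
with $\rho^2=r^2+a^2\cos^2\theta$ and
\begin{equation}
\Delta=r^2-2mr+a^2+q=(r-m)^2-\delta^2 .
\end{equation}
Taking Eq.~\eqref{metric} as the rotating BHGCE is a modeling choice, since we do not derive it from GCW field equations. It is also the Kerr metric for $q=0$, the Kerr--Newman metric for $q>0$, and the rotating braneworld metric with tidal charge $q$ \cite{Aliev}. We assume $m>0$, $a\geq0$ and $\delta=\sqrt{m^2-a^2-q}>0$. The event horizon is at $r_+=m+\delta$.

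The observer is static at $r_o>r_+$ and, by reflection symmetry, $0\le\theta_o\le\pi/2$. We write $\Delta_o=\Delta(r_o)$ and
\begin{align}
\sigma&=a\sin\theta_o, & \kappa&=a^2\cos^2\theta_o,\nonumber\\
u_o&=r_o^2+\kappa, & z_o&=r_o-m,\nonumber\\
N^2&=W/u_o, & v&=\sigma/\sqrt{\Delta_o},
\end{align}
where
\begin{equation} \label{W}
W=\Delta_o-\sigma^2=r_o^2-2mr_o+q+\kappa .
\end{equation}
Since $N^2=-g_{tt}$, a static observer exists exactly when $W>0$, and this is our only condition on the observer. Note that $1-v^2=W/\Delta_o$. From $W\le\Delta_o<z_o^2$ and $u_o\ge r_o^2$ we also have
\begin{equation} \label{Nbound}
0<N<1-\frac{m}{r_o}.
\end{equation}

\section{Shadow of the Rotating BHGCE at Finite Distance} \label{sec3}

The shadow is the set of directions on the observer's sky whose light rays, traced into the past, do not reach infinity. With this definition it includes its boundary.

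\subsection{Sky of a static observer}

Every photon at the observer has positive Killing energy, which we set to $1$. Let $\xi$ be its axial angular momentum, and define at the observer
\begin{equation}
x=\sigma-\frac{\xi}{\sin\theta_o},\qquad y=p_\theta,\qquad Z=p_r .
\end{equation}
On the axis, $x$ and $y$ are understood as limits. Carter's separation \cite{Carter} gives the radial potential at radius $\varrho$,
\begin{equation} \label{R}
\mathcal R(\varrho)=(\varrho^2+p)^2-K\Delta(\varrho),
\end{equation}
with the constants of motion
\begin{equation}
K=x^2+y^2,\qquad p=a^2-a\xi=\kappa+\sigma x .
\end{equation}
With $T=(r_o^2+p)/\Delta_o$, the null condition at the observer is
\begin{equation} \label{null}
Z^2=T^2-K/\Delta_o .
\end{equation}
The direction cosines of the photon in the static frame are
\begin{equation} \label{n}
n_x=\frac{N^2x-\sigma}{\sqrt{\Delta_o}},\quad
n_y=\frac{Ny}{\sqrt{u_o}},\quad
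n_z=N\sqrt{\frac{\Delta_o}{u_o}}\,Z ,
\end{equation}
and Eq.~\eqref{null} is equivalent to $n_x^2+n_y^2+n_z^2=1$. Inverting,
\begin{equation} \label{TZ}
T=\frac{1+vn_x}{N^2},\qquad Z=\frac{\sqrt{1-v^2}\,n_z}{N^2}.
\end{equation}
Thus $T>0$, and both $T$ and $Z$ are affine functions of the direction. A half-plane in the $(T,Z)$ plane therefore corresponds to a spherical cap on the sky.

\subsection{Critical rays}

For $r>r_+$ we introduce
\begin{align}
z&=r-m, & \lambda&=r/z, & \eta&=\delta^2/z^2,\nonumber\\
L&=r+r_o, & u&=r^2+\kappa, & \Pi&=z+m\eta,
\end{align}
so that $0<\eta<1$ and $\Delta=z^2(1-\eta)$. We also set
\begin{align}
B&=r+m-\frac{4mr}{L}, & D&=1-\frac{4mr(1-\eta)}{L^2},\nonumber\\
G&=z\sqrt D, & s&=B/G .
\end{align}
A dot denotes $d/dr$. Direct expansion gives
\begin{align}
B-z&=\frac{2m(r_o-r)}{L},\quad B+z=\frac{2r(L-2m)}{L}, \label{Bz}\\
BL&=z^2+zz_o+2mz_o>0,\\
L^2D&>L^2-4mr=(z+z_o)^2+4mz_o>BL . \label{DB}
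\end{align}
In particular $B$, $D$, $G$ and $s$ are positive. Using Eq.~\eqref{Bz} and $\Delta_o-\Delta=(r_o-r)(L-2m)$, we find
\begin{equation} \label{BG}
B^2-G^2=\frac{4mr\Delta_o}{L^2}.
\end{equation}
Hence $s^{-2}=1-4m\Delta_o\,r/(BL)^2$. The derivative of $(BL)^2/r$ equals $BL\,z(3r+r_o)/r^2>0$, so
\begin{equation} \label{sdot}
\dot s<0 .
\end{equation}

Now write $\mathcal R=\Delta\,(K_p-K)$, where $K_p(\varrho)=(\varrho^2+p)^2/\Delta(\varrho)$. Then
\begin{equation}
\frac{dK_p}{d\varrho}=\frac{2(\varrho-m)(\varrho^2+p)}{\Delta^2}\left[p_c(\varrho)-p\right],
\end{equation}
with
\begin{equation} \label{pc}
p_c(r)=2\lambda\Delta-r^2,\qquad \dot p_c=2\Pi>0 .
\end{equation}
The function $p_c$ increases from $-r_+^2$ to $+\infty$.

Suppose first that $p\le-r_+^2$. Then $x\neq0$, so $K>0$. Since $T>0$, the factor $\varrho^2+p$ vanishes at a point of $[r_+,r_o)$. The function $K_p$ tends to zero there and increases beyond it. The ray therefore comes from infinity and is not in the shadow.

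Suppose next that $p>-r_+^2$, that is, $T>T_+\equiv(r_o^2-r_+^2)/\Delta_o$. Then $K_p$ diverges at both ends of $(r_+,\infty)$ and has a single minimum, at the radius $r$ defined by $p_c(r)=p$. The minimum value $K_c(p)$ satisfies
\begin{equation} \label{Kc}
K_c=4\lambda^2\Delta,\qquad \frac{dK_c}{dp}=\frac{2(r^2+p)}{\Delta}=4\lambda .
\end{equation}
The critical ray, with $K=K_c$, has
\begin{equation} \label{TcZc}
T=\frac{2\lambda\Delta+r_o^2-r^2}{\Delta_o},\qquad
Z_c=\frac{(r_o^2-r^2)\sqrt D}{\Delta_o}.
\end{equation}
To verify that $Z_c^2=T^2-K_c/\Delta_o$, expand the square and use $r_o^2-r^2-\lambda(\Delta_o-\Delta)=-m(r_o-r)^2/z$.

If $r<r_o$, a ray is in the shadow exactly when $Z>0$ and $K\le K_c$. If $r\ge r_o$, every ray with $Z\ge0$ is in the shadow, and a ray with $Z<0$ is in it exactly when $K\ge K_c$. By Eq.~\eqref{null} and the sign of $Z_c$, both cases reduce to the same condition. The shadow is
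\begin{equation} \label{region}
T>T_+,\qquad Z\ge Z_c(T).
\end{equation}

Its boundary is the image under Eq.~\eqref{n}, with $Z=Z_c$, of the plane curve
\begin{equation} \label{Gamma}
\Gamma:\quad y^2=K_c(\kappa+\sigma x)-x^2 .
\end{equation}
Because $\lambda$ decreases with $r$, $K_c$ is concave, and the right side of Eq.~\eqref{Gamma} is strictly concave in $x$. It is positive at $x=0$ and negative near both ends of its domain, so it has exactly two zeros, both simple. Hence $\Gamma$ is a smooth closed curve. Up to a translation, it is the shadow boundary seen from infinity.

\subsection{The shadow as an intersection of spherical caps}

Equations~\eqref{Bz}, \eqref{BG} and \eqref{TcZc} give two identities,
\begin{equation} \label{two}
T+sZ_c=2\lambda,\qquad BT+GZ_c=2r .
\end{equation}
The first follows by substitution. For the second, the left side equals $2\lambda B-(B^2-G^2)Z_c/G=2\lambda z$.

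Differentiating $Z_c^2=T^2-K_c/\Delta_o$ with Eq.~\eqref{Kc} yields $Z_c\,dZ_c/dT=T-2\lambda=-sZ_c$. Therefore $dZ_c/dT=-s$, by continuity also where $Z_c=0$. By Eq.~\eqref{sdot}, $Z_c(T)$ is convex, and the region \eqref{region} is cut out by its tangent lines:
\begin{equation} \label{half}
BT+GZ\ge2r\qquad\text{for all } r>r_+ .
\end{equation}
The condition $T>T_+$ is implied by Eq.~\eqref{half}. Indeed, the tangent at $r\to r_+$ passes through $(T_+,T_+)$, and $Z\le T$ on the sky, so $T\ge T_+$. Equality would require both $K=0$ and $p=-r_+^2$, which is impossible.

Inserting Eq.~\eqref{TZ}, we conclude that the shadow is the intersection of the caps
\begin{equation} \label{caps}
Bv\,n_x+G\sqrt{1-v^2}\,n_z\ge2rN^2-B,\qquad r>r_+ .
\end{equation}
Their centers lie on the great circle $n_y=0$. By Eq.~\eqref{BG}, the angular radius $\Theta_r$ of each proper cap obeys
\begin{equation} \label{radius}
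\cos\Theta_r=\frac{2rN^2-B}{\sqrt{B^2-4mrW/L^2}} .
\end{equation}
The function $B$ contains neither $a$ nor $\theta_o$, and $N$ and $W$ contain them only through $\kappa$. Thus the component of the spin across the line of sight moves the centers of the caps and leaves their radii unchanged.

\subsection{Exact angular diameter}

For $\sigma=0$ we have $p=a^2$, and the shadow is the single cap with $p_c(r)=a^2$. This condition selects the largest root $r_p(a)$ of
\begin{equation} \label{cubic}
r^3-3mr^2+(a^2+2q)r+ma^2=0 .
\end{equation}
From Eq.~\eqref{n}, the radius $\Theta_{\rm ax}(a)$ of this cap is given by the familiar on-axis formula
\begin{equation} \label{axis}
\sin\Theta_{\rm ax}(a)=\frac{b(a)\sqrt{\Delta_o}}{r_o^2+a^2},\qquad
b(a)=\frac{r_p^2+a^2}{\sqrt{\Delta(r_p)}} .
\end{equation}
The angle is acute for $r_o>r_p$ and obtuse for $r_o<r_p$. For $a=0$, $r_o\sin\Theta_{\rm ax}(0)$ is the shadow radius $R_{\rm sh}$ of Ref.~\cite{POL}.

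For general $\theta_o$, let $r_*=r_p(\sqrt\kappa)$. The black hole of spin $\sqrt\kappa$ has the horizon function $\Delta-\sigma^2$, which is positive at $r_*>m$, so $r_*>r_+$. By Eq.~\eqref{radius}, the cap \eqref{caps} with $r=r_*$ has the same radius as it has for $\sigma=0$. Hence \emph{the shadow is contained in a cap of radius} $\Theta_{\rm ax}(a\cos\theta_o)$.

This radius cannot be reduced when it is at most $\pi/2$. We have $p_c(r_*)=\kappa+2\lambda\sigma^2$, so $\Gamma$ contains the two points
\begin{equation}
x=2\lambda\sigma,\qquad y=\pm2\lambda\sqrt{\Delta(r_*)-\sigma^2}=\pm b(\sqrt\kappa),
\end{equation}
with $\lambda$ evaluated at $r_*$. On the sky they are mirror images with $n_y=\pm\sin\Theta_{\rm ax}(\sqrt\kappa)$. For $r_o\ge r_*$ they are therefore opposite ends of a diameter of the cap, and the largest angular diameter of the shadow is
\begin{equation} \label{diam}
d_{\max}=2\,\Theta_{\rm ax}(a\cos\theta_o).
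\end{equation}
On the equator, $d_{\max}=2\arcsin(R_{\rm sh}/r_o)$ at every spin. The spin independence found for far observers in Ref.~\cite{GPL} is thus exact for static observers, down to the photon sphere of the static black hole.

\section{Solid Angle of the Shadow via Its First Variation} \label{sec4}

We now keep $m$ fixed and treat $\sigma^2$, $\kappa$, $q$ and $r_o$ as the independent parameters.

\subsection{First variation of the solid angle}

For a function $g$ on $\Gamma$, define
\begin{equation}
\langle g\rangle=\oint_\Gamma g\,\frac{|dx|}{|y|},
\end{equation}
which converges because the zeros of $y^2$ are simple. Along $\Gamma$,
\begin{equation} \label{along}
\sigma x=2\lambda\Delta-u,\quad
\frac{dr}{dx}=\frac{\sigma}{2\Pi},\quad
\frac{d(y^2)}{dx}=4\lambda\sigma-2x .
\end{equation}
For any smooth $g(x)$, the relation $\oint d(yg)=0$ then reads
\begin{equation} \label{parts}
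\langle(x-2\lambda\sigma)g\rangle=\left\langle y^2\frac{dg}{dx}\right\rangle .
\end{equation}
We will need four positive integrals,
\begin{align}
I_1&=\langle\lambda s\rangle, & I_2&=\langle r/G\rangle,\nonumber\\
I_3&=\left\langle\frac{\lambda}{LG}\right\rangle, & J&=-\left\langle\frac{y^2\dot s}{4\Pi}\right\rangle .
\end{align}
Taking $g=s$ in Eq.~\eqref{parts} gives
\begin{equation} \label{sx}
\langle sx\rangle=2\sigma(I_1-J).
\end{equation}

The shadow is the set $\Phi\ge0$, where $\Phi=Z-Z_c(T)$. The gradient of $\Phi$ on the sphere does not vanish on the boundary. Where $n_y\ne0$, this follows from $\partial\Phi/\partial n_z>0$. Where $n_y=0$, it follows because the zeros of $y^2$ are simple, so that the curve $\Phi=0$ crosses the circle $n_x^2+n_z^2=1$ transversally. A change of the parameters therefore changes $\Omega$ by $\oint d\Phi\,d\ell/|\nabla\Phi|$, where $d\ell$ is arc length and $d\Phi$ is taken at fixed direction. The area element is $dn_x\,dn_z/|n_y|$, so Eq.~\eqref{n} gives
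\begin{equation}
\frac{d\ell}{|\nabla\Phi|}=\frac{|dn_x|}{|n_y|\,\partial\Phi/\partial n_z}=N^2\frac{|dx|}{|y|}.
\end{equation}
Hence $d\Omega=N^2\langle d\Phi\rangle$.

By convexity, $\Phi=\min_r\,(BT+GZ-2r)/G$, so we may differentiate at fixed $r$. On the boundary the numerator vanishes, and
\begin{equation}
G\,d\Phi=(B\,dT+G\,dZ)+(T\,dB+Z\,dG).
\end{equation}
For the first bracket, Eq.~\eqref{TZ} gives
\begin{equation*}
-2r\,d\ln N^2+\left[\frac{Bn_x}{N^2}-\frac{vGZ}{1-v^2}\right]dv .
\end{equation*}
We insert $n_x$ from Eq.~\eqref{n} and $GZ=2r-B(u_o+\sigma x)/\Delta_o$, and obtain
\begin{align}
B\,dT+G\,dZ={}&-2r\,d\ln N^2\nonumber\\
&+\frac{\sqrt{\Delta_o}}{W}(Bx-2r\sigma)\,dv .
\end{align}
For the second bracket, we use $dB=4mr\,dr_o/L^2$ and, from Eq.~\eqref{BG},
\begin{equation*}
G\,dG=B\,dB-\frac{2mr}{L^2}d\Delta_o+\frac{4mr\Delta_o}{L^3}dr_o .
\end{equation*}
With $T+sZ=2\lambda$ and $Z/G=(r_o-r)L/(z\Delta_o)$, this gives
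\begin{equation}
T\,dB+Z\,dG=\frac{4m\lambda}{L}dr_o-(\lambda B-r)\,d\ln\Delta_o .
\end{equation}
Dividing by $G$, integrating, and using Eq.~\eqref{sx}, we find
\begin{align}
\frac{d\Omega}{N^2}={}&-2I_2\,d\ln N^2+(I_1-I_2-J)\frac{2v\,dv}{1-v^2}\nonumber\\
&-(I_1-I_2)\,d\ln\Delta_o+4mI_3\,dr_o .
\end{align}
Finally, we substitute $N^2=W/u_o$, $1-v^2=W/\Delta_o$ and $\Delta_o=W+\sigma^2$, which yields
\begin{align} \label{master}
u_o\,d\Omega={}&-(I_1+I_2)\,dW+2N^2I_2\,du_o+4mWI_3\,dr_o\nonumber\\
&+J\left[v^2dW-(1-v^2)\,d\sigma^2\right].
\end{align}
Define
\begin{equation}
I=I_1+(1-2N^2)I_2 .
\end{equation}
By Eq.~\eqref{W}, the four partial derivatives are
\begin{align}
u_o\,\partial_{\sigma^2}\Omega&=-(1-v^2)J, \label{dsig}\\
u_o\,\partial_\kappa\Omega&=-I+v^2J, \label{dkap}\\
u_o\,\partial_q\Omega&=-I-2N^2I_2+v^2J, \label{dq}\\
u_o\,\partial_{r_o}\Omega&=2z_o(v^2J-I_1-I_2)\nonumber\\
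&\quad+4r_oN^2I_2+4mWI_3 . \label{dr}
\end{align}
The sign in Eq.~\eqref{dsig} is already determined. It is an instance of the Kneser--Poulsen principle that moving the centers of balls apart reduces their intersection (cf.\ Ref.~\cite{Csikos}). The other signs require a comparison of $I$ with $J$.

\subsection{An integral inequality}

We show that
\begin{equation} \label{key}
I>J .
\end{equation}
Set $c_0=\max\{2N^2-1,0\}$ and
\begin{equation}
c=\frac{c_0}{\sqrt D},\qquad f=s-c=\frac{B-c_0z}{G}.
\end{equation}
Since $I=\langle\lambda[B+(1-2N^2)z]/G\rangle\ge\langle\lambda f\rangle$, it is enough to prove $\langle\lambda f\rangle>J$.

First, Eq.~\eqref{Nbound} gives
\begin{equation} \label{c0}
1-c_0\ge\min\left\{1,\frac{2m(2r_o-m)}{r_o^2}\right\}>\frac{4mr_o}{(r_o+m)^2},
\end{equation}
because $(2r_o-m)(r_o+m)^2=2r_o^3+3mr_o^2-m^3>2r_o^3$. It follows that, for all $r\ge m$,
\begin{equation} \label{num}
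\frac{d}{dr}(B-c_0z)=1-c_0-\frac{4mr_o}{L^2}>0 .
\end{equation}
At $r=m$, $B-c_0z=2mz_o/(r_o+m)>0$. Therefore $f>0$.

Next, we apply Eq.~\eqref{parts} with $g=xf/u$. On $\Gamma$ we have $x^2+y^2=4\lambda^2\Delta=2\lambda(u+\sigma x)$, so $x(x-2\lambda\sigma)=2\lambda u-y^2$. This gives
\begin{equation}
2\langle\lambda f\rangle=\left\langle y^2\left[\frac{2f}{u}+\frac{\sigma x}{2\Pi}\frac{d}{dr}\frac fu\right]\right\rangle .
\end{equation}
Using $\sigma x=2\lambda\Delta-u$ and $\dot s=\dot f+\dot c$, we obtain
\begin{equation} \label{Qint}
\langle\lambda f\rangle-J=\left\langle\frac{y^2\mathcal Q}{4\Pi u}\right\rangle,
\end{equation}
where
\begin{equation}
\mathcal Q=\left(4\Pi+2r-\frac{4r\lambda\Delta}{u}\right)f+2\lambda\Delta\dot f+u\dot c .
\end{equation}
Since $u\ge r^2$, the bracket is at least $4\Pi+2r-4\Delta/z=2r(1+2\eta)$. Also $\lambda\Delta=rz(1-\eta)$. Hence
\begin{equation} \label{Q1}
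\mathcal Q\ge6r\eta f+2r(1-\eta)\frac{d(zf)}{dr}+u\dot c .
\end{equation}
We show that $\mathcal Q>0$ at each $r>r_+$ by distinguishing two cases.

\emph{Case $\dot D\le0$.} Here $\dot c\ge0$. Moreover, $zf=(B-c_0z)/\sqrt D$ has a positive derivative by Eq.~\eqref{num}. Equation~\eqref{Q1} then gives $\mathcal Q>0$.

\emph{Case $\dot D>0$.} We have
\begin{equation}
\dot D=\frac{4m(1-\eta)(r-r_o)}{L^3}+\frac{4mr\dot\eta}{L^2},\qquad\dot\eta<0 .
\end{equation}
So $r>r_o$ and $\dot D<4m(r-r_o)/L^3$. We rewrite Eq.~\eqref{Q1} as
\begin{equation} \label{Q2}
\mathcal Q\ge6r\eta f+2r(1-\eta)(f+z\dot s)-(2\lambda\Delta-u)\dot c .
\end{equation}
Since $zs=B/\sqrt D$, and $B/D<L$ by Eq.~\eqref{DB},
\begin{align}
\sqrt D\,(f+z\dot s)&=1-c_0-\frac{4mr_o}{L^2}-\frac{B\dot D}{2D}\nonumber\\
&>1-c_0-\frac{2m}{L}.
\end{align}
This is positive by Eq.~\eqref{c0}, because $2m/L<m/r_o<4mr_o/(r_o+m)^2$.

The last term of Eq.~\eqref{Q2} vanishes if $c_0=0$. If $c_0>0$, then $\dot c<0$ and $N^2>1/2$. Thus $2\Delta_o\ge2W>u_o$, and $r_o>2m$ by Eq.~\eqref{Nbound}. The function $2\Delta-u$ increases for $r>2m$, so $2\lambda\Delta>2\Delta>u$ at $r>r_o$, and the last term is positive. Again $\mathcal Q>0$.

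Equation~\eqref{Qint} now proves Eq.~\eqref{key}.

\subsection{Dependence on spin, inclination, deformation and distance}

Since $0\le v^2<1$ and $0<J<I$, the derivatives \eqref{dsig}, \eqref{dkap} and \eqref{dq} are negative. The last of these is the statement for $\varepsilon$. At fixed $\theta_o$,
\begin{equation}
\frac{\partial\Omega}{\partial(a^2)}=\sin^2\theta_o\,\partial_{\sigma^2}\Omega+\cos^2\theta_o\,\partial_\kappa\Omega<0 .
\end{equation}
At fixed $a$, we have $d\sigma^2=-d\kappa=a^2\sin2\theta_o\,d\theta_o$, and therefore
\begin{equation} \label{dtheta}
\frac{\partial\Omega}{\partial\theta_o}=\frac{a^2\sin2\theta_o}{u_o}\,(I-J),
\end{equation}
which is positive for $a\neq0$ and $0<\theta_o<\pi/2$.

For the distance, we use $J<I<I_1+I_2$ in Eq.~\eqref{dr}, together with $1-v^2>W/z_o^2$ and $N^2\le W/r_o^2$. This gives
\begin{equation}
u_o\,\partial_{r_o}\Omega<2W\left[-\frac{I_1+I_2}{z_o}+\frac{2I_2}{r_o}+2mI_3\right].
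\end{equation}
By Eq.~\eqref{Bz}, $I_1+I_2=\langle2r\lambda(z+z_o)/(LG)\rangle$. The right side is then
\begin{align}
&4W\left\langle\frac rG\left[-\frac{\lambda(z+z_o)}{Lz_o}+\frac1{r_o}+\frac{m}{zL}\right]\right\rangle\nonumber\\
&\qquad=-\frac{4mW}{r_oz_o}\left\langle\frac{r^2}{LG}\right\rangle<0 .
\end{align}
This completes the proof of Eq.~\eqref{main}.

As a check, consider $a=q=0$ and $r_o\to\infty$. Then $r=3m$, $s=2$, $\lambda=r/G=3/2$, $\Pi=9m/4$ and $\dot s=-1/(2m)$, so $I=I_2=3\pi$ and $J=3\pi/2$. To first order in $a^2$ and $q$,
\begin{equation}
\frac{r_o^2\,\Omega}{\pi}\simeq27m^2-9q-3a^2\cos^2\theta_o-\frac32a^2\sin^2\theta_o .
\end{equation}
This reproduces the weak-charge Reissner--Nordstr\"om radius and the on-axis Kerr radius $3\sqrt3\,m\,[1-a^2/(18m^2)]$ \cite{FengLu}.

\section{Sharp Bounds on the Shadow and the Escape Probability} \label{sec5}

Define the effective angular radius $\Theta$ of the shadow by $\Omega=2\pi(1-\cos\Theta)$. Moving the observer to the axis at fixed $a$ increases $W$ and decreases $\Omega$. Reducing $\sigma$ to zero at fixed $\kappa$ leaves $W$ unchanged and increases $\Omega$. Both paths keep $W>0$ and $\delta>0$, so
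\begin{equation} \label{sandwich}
\Theta_{\rm ax}(a)\le\Theta\le\Theta_{\rm ax}(a\cos\theta_o).
\end{equation}
Both inequalities are strict unless $a\sin\theta_o=0$. The solid angle of any shadow is thus enclosed by two values of the elementary formula \eqref{axis}.

The function $\Theta_{\rm ax}(a)$ is strictly decreasing. As $a$ approaches its extremal value $m\sqrt{1-\varepsilon}$, the cubic \eqref{cubic} becomes $(r-m)(r^2-2mr-a^2)$. Hence $r_p\to m(1+\sqrt{2-\varepsilon})$ and $b\to2r_p$, and $\Theta_{\rm ax}$ tends to the angle $\Theta_{\min}$ given by
\begin{equation} \label{min}
\sin\Theta_{\min}=\frac{2m(1+\sqrt{2-\varepsilon})(r_o-m)}{r_o^2+(1-\varepsilon)m^2}.
\end{equation}
It is acute exactly when $r_o>m(1+\sqrt{2-\varepsilon})$. For any $r_o$ outside the static horizon $m(1+\sqrt{1-\varepsilon})$, we conclude that
\begin{equation} \label{sharp}
\Theta_{\min}<\Theta\le\Theta_{\rm ax}(0)
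\end{equation}
at every spin and inclination, with equality only for $a=0$. By continuity, every value in this range occurs on the axis, so neither end can be improved. The upper bound also holds in a stronger form: by Section~\ref{sec3}, the whole shadow fits inside a rotated copy of the static one.

The isometry $(t,\phi)\to(-t,-\phi)$ maps the shadow to the set of emission directions that fail to reach infinity. A static isotropic source therefore has the photon escape probability $P=1-\Omega/4\pi$. By Eq.~\eqref{main}, $P$ increases with the spin, with $\varepsilon$ and with the distance, and decreases from the axis to the equator. For example, a static source at $r_o=3m$ near any subextremal Kerr black hole has
\begin{equation}
\frac12\le P<\frac12+\frac{\sqrt{13-8\sqrt2}}{10}\approx0.630 .
\end{equation}

\section{Constraints on the Rotating BHGCE from the EHT} \label{sec6}

As $r_o\to\infty$, Eq.~\eqref{n} shows that $r_o\Theta$ tends to the areal radius $R_A=\sqrt{\mathcal A/\pi}$, where $\mathcal A$ is the area enclosed by $\Gamma$. The monotonicity in $a$, $\theta_o$ and $\varepsilon$ passes to the limit in its non-strict form, and Eq.~\eqref{sandwich} becomes
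\begin{equation}
b(a)\le R_A\le b(a\cos\theta_o).
\end{equation}
Here $b(a)=\min_r\,(r^2+a^2)/\sqrt\Delta$ is strictly decreasing, because $2\Delta<r^2+a^2$ at $r_p$. At fixed $\varepsilon$, the possible values of $R_A$ therefore fill the interval $(2m(1+\sqrt{2-\varepsilon}),\,b(0)]$. The static radius $b(0)$ decreases with $\varepsilon$ and is parametrized by $\chi=r_p(0)/m>2$:
\begin{equation} \label{param}
\frac{b(0)^2}{m^2}=\frac{2\chi^3}{\chi-1},\qquad\varepsilon=\frac{\chi(3-\chi)}{2}.
\end{equation}

Suppose a measurement gives $R_-\le R_A\le R_+$, with $R_->4m$. Some spin and inclination reproduce it if and only if
\begin{equation} \label{eps}
2-\left(\frac{R_+}{2m}-1\right)^2<\varepsilon\le\varepsilon_0,
\end{equation}
where $\varepsilon_0$ solves $b(0)=R_-$. Table~\ref{tab} evaluates Eqs.~\eqref{param} and \eqref{eps} for the intervals quoted in Ref.~\cite{POL} from Refs.~\cite{Vagnozzi,Kocherlakota}. The static upper limits are the known charge bounds of those references, and they remain valid at every spin. The static lower limits do not, because rotation offsets the enlargement caused by negative $\varepsilon$.

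\begin{table}[t]
\caption{Allowed ranges of $\varepsilon$, rounded to two decimals. The input intervals are at $2\sigma$ for Sgr A* and $1\sigma$ for M87*.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $R_A/m$ & $a=0$ & Any $a$, $\theta_o$\\
\hline
Sgr A* & $[4.209,5.560]$ & $[-0.45,0.88]$ & $(-1.17,0.88]$\\
M87* & $[4.313,6.079]$ & $[-1.22,0.81]$ & $(-2.16,0.81]$
\end{tabular}
\end{ruledtabular}
\end{table}

Our static column differs from the ranges $[-2.572,0.336]$ and $[-2.070,0.620]$ of Ref.~\cite{POL} for two reasons. Those ranges express the radius in units of $M$, whereas stellar dynamics measures $m=M\Sigma$. In addition, the Sgr A* range there corresponds to $4.832\le R_{\rm sh}/M\le6.183$, in which the upper and lower offsets from $3\sqrt3$ are interchanged.

The table treats the published intervals as limits on the areal radius of the shadow, and so inherits their calibration. It constrains $\varepsilon$ for these two objects. If $\varepsilon$ has the same value for all bodies, planetary precession gives a much stronger bound \cite{ScardigliCasadio}.

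\section{Conclusion} \label{conc}

We have extended the finite-distance shadow formula of the static BHGCE to all subextremal spins and all static observers. The shadow is an intersection of spherical caps whose radii involve the spin only through its component along the line of sight. This gives the exact angular diameter \eqref{diam} and leads to the variation formula \eqref{master}. The single inequality $I>J$ then determines how the solid angle responds to the spin, the inclination, the deformation and the distance.

The resulting bounds \eqref{sandwich} and \eqref{sharp} are explicit and optimal. They control the photon escape probability in the strong-field region, and they replace a scan over spin and inclination by the closed condition \eqref{eps}.

Our results concern vacuum light rays and static observers. Solid angles change under boosts, so the inequalities need not hold for moving observers, although the description by caps survives because aberration maps caps to caps. It remains to find which of them hold for zero-angular-momentum observers, who can also enter the ergoregion, and whether they persist in a plasma or with a cosmological constant.

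\end{document}
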